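\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\def\proof{\noindent\textbf{Proof. }}
\def\qed{\hfill$\square$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Nonintegrability and chaos in the problem of two Kirchhoff vortices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We determine all analytically integrable cases of the second-order moment model of two elliptic vortex patches. For arbitrary nonzero intensities and positive areas, the reduced system has an additional real-analytic integral if and only if the total intensity vanishes. The obstruction is present at arbitrarily large distances between the vortices and in any prescribed range of aspect ratios. We also prove that transversal homoclinic orbits exist when the total intensity is nonzero, with the possible exception of a discrete set of intensity ratios below $-26$. The proofs continue the equations analytically to a nonphysical limit in which the variables separate.

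\section{Introduction.}

An elliptic patch of uniform vorticity, the Kirchhoff vortex, remains elliptic in a linear external flow \cite{Kida}. This fact underlies the finite-dimensional Hamiltonian model of well-separated patches due to Melander, Zabusky and Styczek \cite{MZS}. For two patches the model reduces to two degrees of freedom.

Borisov and Mamaev \cite{BM} carried out this reduction and showed that the variables separate when the intensities satisfy $\Gamma_1+\Gamma_2=0$. For a pair of identical vortices they computed chaotic Poincar\'e sections and intersecting separatrices. Nonintegrability had been conjectured in \cite{MZS,BM03}, and the lack of an analytical proof is pointed out in \cite{BM}. We know of no later proof for any values of the parameters.

The closest analytical results concern other systems. Bertozzi \cite{Ber} and Goldman and McCann \cite{GM} established chaos for one ellipse in a prescribed periodic flow. Ngan, Meacham and Morrison \cite{NMM} applied a Melnikov analysis to two identical ellipses in an external shear. For four point vortices see Koiller and Carvalho \cite{KC}.

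In this paper we show that the case found in \cite{BM} is the only integrable one, and that separatrices of the reduced system do intersect transversally. No assumption of smallness is made on the intensities or the areas. The main observation is that, for \emph{any} fixed intensities and areas, the reduced system belongs to an analytic family containing a separable system. That system has no hydrodynamic meaning, but obstructions to integrability found near it can be carried back to the physical region by analyticity.

The use of analyticity in a parameter for such a transfer is known. For separatrices it was used in celestial mechanics by Moser \cite{Mo73} and Xia \cite{Xia}. For invariant curves filled with periodic points it was developed by Arnaud, Massetti and Sorrentino \cite{AMS} and by Fierobe and Sorrentino \cite{FS}. We also use the Birkhoff--Lewis construction of periodic orbits \cite{BL} and the Poincar\'e--Melnikov method.

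\section{Moment model of two Kirchhoff vortices. Main results.}

Let the $k$-th ellipse have intensity $\Gamma_k\ne0$, area $S_k>0$, center $(x_k,y_k)$, aspect ratio $\lambda_k>1$ and inclination $\varphi_k$. Let $M$ be the squared length of the segment joining the centers, and $\theta$ its inclination. The model is \cite{MZS,BM}
\begin{equation}\label{model}
\begin{gathered}
\{x_k,y_k\}=\frac1{\Gamma_k},\qquad
\{\varphi_k,\lambda_k\}=\frac{8\pi}{\Gamma_kS_k}\frac{\lambda_k^2}{1-\lambda_k^2},\\
\mathcal H=-\sum_{k=1}^2\frac{\Gamma_k^2}{8\pi}\ln\frac{(1+\lambda_k)^2}{4\lambda_k}
-\frac{\Gamma_1\Gamma_2}{4\pi}\ln M\\
{}+\frac{\Gamma_1\Gamma_2}{16\pi^2M}\sum_{k=1}^2S_k\Bigl(\lambda_k-\frac1{\lambda_k}\Bigr)\cos2(\theta-\varphi_k).
\end{gathered}
\end{equation}

\paragraph*{Reduced system.}
We follow \cite{BM}, with a different normalization. Number the vortices so that $|\Gamma_1|\le|\Gamma_2|$. After rescaling, and possibly reversing, time we have $\Gamma_1=1$ and $\Gamma_2=\gamma$, where $|\gamma|\ge1$. Put
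$$
\sigma=\operatorname{sign}\gamma,\qquad \kappa=1+\frac1\gamma,\qquad
a_k=\frac{|\Gamma_k|S_k}{8\pi},\qquad r_k=a_k\frac{(1+\lambda_k)^2}{2\lambda_k}>2a_k,
$$
$$
\psi_1=2(\theta-\varphi_1)+\tfrac\pi2(1-\sigma),\qquad
\psi_2=2\sigma(\theta-\varphi_2)+\tfrac\pi2(1-\sigma).
$$
Since $\{\theta,M\}=-2\kappa$, the variables $\psi_k,r_k$ are canonical and commute with the integral
$$
L=\tfrac14M+\kappa(r_1+\sigma r_2).
$$
It differs from the integral $D$ of \cite{BM} by a constant. Up to an additive constant, $8\pi\mathcal H$ equals
\begin{equation}\label{H}
\begin{gathered}
H=-\ln r_1-\gamma^2\ln r_2-2\gamma\ln z\\
{}+\frac2z\Bigl(|\gamma|\sqrt{r_1^2-2a_1r_1}\,\cos\psi_1+\sqrt{r_2^2-2a_2r_2}\,\cos\psi_2\Bigr),
\end{gathered}
\end{equation}
where $z=L-\kappa(r_1+\sigma r_2)>0$. If $\gamma=-1$, then $\kappa=0$ and the variables separate. In all other cases $\kappa>0$.

\paragraph*{Statement of the results.}

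\begin{theorem}\label{T1}
Let $\Gamma_1+\Gamma_2\ne0$, and let $\mathcal D$ be any bounded domain in the quadrant $\lambda_1,\lambda_2>1$. For all sufficiently large $L$ outside an at most countable set, every real-analytic first integral $\Phi$ of system \eqref{H} on $\mathcal D\times\mathbb T^2$ satisfies $d\Phi\wedge dH\equiv0$.

Consequently, an integral that is analytic in $(L,r,\psi)$ and independent of $H$ and $L$ exists if and only if $\Gamma_1+\Gamma_2=0$.
\end{theorem}

On $\mathcal D\times\mathbb T^2$ we have $M=4L+O(1)$, and $\mathcal D$ may be chosen in the stability range $\lambda_k<3$ of an isolated ellipse. Thus Theorem~\ref{T1} applies in the regime for which the model was derived.

\begin{theorem}\label{T2}
Given $S_1,S_2$, there is a set $\mathcal E\subset(-\infty,-26)$, possibly empty and without finite limit points, with the following property. If $\gamma\ne-1$ and $\gamma\notin\mathcal E$, then for every sufficiently large $L$ system \eqref{H} has a hyperbolic periodic orbit whose stable and unstable manifolds intersect transversally within the energy level.
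\end{theorem}

In particular, Theorem~\ref{T2} holds without exception for vortices of the same sign. Transversality persists at nearby energies. By the Smale--Birkhoff theorem and its standard consequence \cite[Ch.~III]{Mo73}, the system has a horseshoe and positive topological entropy on each of these energy levels, and no additional analytic integral on its phase space.

From now on $\gamma\ne-1$.

\section{Analytic continuation of the model. A separable case.}

Consider the family of Hamiltonians in the canonical variables $\psi_k,J_k$
\begin{equation}\label{K}
\begin{gathered}
K_{\delta,\beta}=-\ln J_1-\gamma^2\ln J_2-2\gamma\ln\zeta
+\frac2\zeta\bigl(|\gamma|R_1\cos\psi_1+R_2\cos\psi_2\bigr),\\
\zeta=1-\kappa\delta(J_1+\sigma J_2),\qquad R_k=\sqrt{\delta^2J_k^2+2\beta a_kJ_k}.
\end{gathered}
\end{equation}
For $\delta>0>\beta$ this is the physical system. Indeed,
\begin{equation}\label{phys}
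L=-\delta/\beta,\quad r_k=L\delta J_k\quad\Longrightarrow\quad
H=K_{\delta,\beta}-(1+\gamma^2)\ln(L\delta)-2\gamma\ln L,
\end{equation}
so the two flows differ by a constant rescaling of time. Formally, $\beta>0$ corresponds to negative $\lambda_k$, and $\delta\to0$ with $\beta>0$ fixed corresponds to $\lambda_k\to-1$.

\paragraph*{Separation of variables at $\delta=0$.}
For $\beta>0$ put
$$
w_1=|\gamma|\sqrt{2\beta a_1J_1}\,e^{i\psi_1},\qquad
w_2=\gamma^{-2}\sqrt{2\beta a_2J_2}\,e^{i\psi_2},
$$
$$
\nu_1=2\beta\gamma^2a_1,\qquad \nu_2=2\beta\gamma^{-2}a_2,\qquad h(w)=2\re w-\ln|w|^2.
$$
Then $K_{0,\beta}=h(w_1)+\gamma^2h(w_2)+{\rm const}$, and $w_k$ satisfies
\begin{equation}\label{w}
\dot w=i\nu\bigl(1-1/\bar w\bigr)
\end{equation}
with $\nu=\nu_k$. Equation \eqref{w} has the integral $b=|we^{-w}|=e^{-h/2}$ and a saddle at $w=1$. It is invariant under $w(t)\mapsto\bar w(-t)$.

\paragraph*{Small closed orbits.}
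The orbits near $w=0$ are closed and are labeled by $b$. Let $\omega(b)$ be the frequency of such an orbit, and choose the origin of time so that $w(0)>0$. By the symmetry just noted,
$$
w(t)=p_0+\sum_{n\ge1}\bigl(p_ne^{-in\omega t}+q_ne^{in\omega t}\bigr)
$$
with real coefficients.

\begin{pro}\label{P1}
As $b\to0$ we have $\omega=\nu b^{-2}(1+O(b^2))$ and, for each fixed $n\ge1$,
\begin{equation}\label{ratio}
p_n\ne0,\qquad \frac{q_n}{p_n}=\frac{\nu}{n\omega}\bigl(c_n+O(b^2)\bigr).
\end{equation}
The $c_n$ are absolute constants, $c_1=1/4$, $c_2=2/9$, and $c_n\ne c_{n+1}$ for infinitely many $n$.
\end{pro}

\proof
Let $\xi=we^{-w}$, and let $w=W(\xi)$ be the local inverse. Write $W'=e^w/(1-w)=\sum d_j\xi^j$, where the $d_j$ are real and $d_0=1$. From \eqref{w},
$$
\frac{d}{dt}\ln\xi=-i\nu\frac{|1-w|^2}{|w|^2}=-\frac{i\nu}{b^2|W'(\xi)|^2}.
$$
Hence $\omega=\nu/(b^2A)$, where $A=\sum d_j^2(\xi\bar\xi)^j$ is the mean of $|W'|^2$ over $|\xi|=b$. Integration with respect to $\arg\xi$ gives
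\begin{equation}\label{X}
X:=be^{-i\omega t}=\xi\exp\Bigl(\frac1A\sum_{j\ne k}\frac{d_jd_k}{j-k}\,\xi^j\bar\xi^k\Bigr).
\end{equation}
Inverting \eqref{X} together with its conjugate, we obtain $w=Xu(X,\bar X)$, where $u$ is a convergent power series and $u(0,0)=1$.

Put $f(X)=Xu(X,0)$. Treating $\bar\xi$ as an independent variable and setting it to zero in \eqref{X}, we find $dX/X=W'(\xi)\,d\xi/\xi=e^w\,dw/w$. Therefore
\begin{equation}\label{f}
Xf'=fe^{-f},\qquad f(0)=0,\quad f'(0)=1.
\end{equation}
Comparison of coefficients yields
$$
f=\sum f_nX^n=X-X^2+\tfrac54X^3-\tfrac{31}{18}X^4+\dots,
$$
$$
1/f=\sum g_nX^n=X^{-1}+1-\tfrac14X+\tfrac29X^2+\dots
$$
The function $\tilde f(X)=-f(-X)$ satisfies $X\tilde f'-\tilde f=\tilde f(e^{\tilde f}-1)$. By induction all its coefficients are positive, so $f_n\ne0$ for every $n\ge1$.

Only the monomials $X^{n+k}\bar X^k$, $k\ge0$, contribute to the harmonic $e^{-in\omega t}$. Its coefficient is thus $p_n=b^n(f_n+O(b^2))$ in $w$, and $b^n(g_n+O(b^2))$ in $1/w$. The conjugate of \eqref{w} now gives $n\omega q_n=-\nu b^n(g_n+O(b^2))$. This proves \eqref{ratio} with $c_n=-g_n/f_n$, and gives the stated values of $c_1,c_2$.

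If $c_n=c$ for all large $n$, then $1/f+cf$ is a Laurent polynomial, so $f$ is algebraic. By \eqref{f}, $e^{-f}$ is then algebraic too. This is impossible, since $e^{-f}$ has an essential singularity at each pole of $f$ on its compact Riemann surface.
\qed

\paragraph*{The Melnikov function.}
We have $J_1=|w_1|^2/\nu_1$, $J_2=\gamma^2|w_2|^2/\nu_2$, and
\begin{align*}
K':=\partial_\delta K_{\delta,\beta}\big|_{\delta=0}
&=2\kappa(J_1+\sigma J_2)(\gamma+\re w_1+\gamma^2\re w_2)\\
&=V_1(w_1)+V_2(w_2)+2\kappa\gamma^2\Bigl(\frac{|w_1|^2\re w_2}{\nu_1}+\sigma\frac{|w_2|^2\re w_1}{\nu_2}\Bigr).
\end{align*}
Here $V_k$ collects the terms depending on $w_k$ alone. The bracket $\{h(w_1),K'\}$ is minus the derivative of $K'$ along the motion of $w_1$ with $w_2$ frozen. Using $\frac d{dt}|w|^2=2\nu\im w$, we obtain along unperturbed solutions
\begin{equation}\label{B}
\begin{gathered}
\{h(w_1),K'\}=-4\kappa\gamma^2B-\frac d{dt}\Bigl(V_1(w_1)+\frac{2\kappa\gamma^2\sigma}{\nu_2}|w_2|^2(\re w_1-1)\Bigr),\\
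B(w_1,w_2)=\im w_1\re w_2-\sigma(\re w_1-1)\im w_2 .
\end{gathered}
\end{equation}
Let $w_2(t)$ be a small closed orbit with coefficients $p'_n,q'_n$. We need
$$
\mathcal M(t_0)=\int B\bigl(w_1(t),w_2(t+t_0)\bigr)\,dt
$$
in two situations. In both, the total derivative in \eqref{B} integrates to zero.

(a) $w_1(t)$ is a small closed orbit, the frequencies $\omega_1,\omega_2$ are commensurable, and the integral is taken over a common period $T$. Substitution of the Fourier series gives
\begin{equation}\label{Ma}
\mathcal M(t_0)=T\sum_{\substack{n,m\ge1\\ n\omega_1=m\omega_2}}N(p_n,q_n;p'_m,q'_m)\sin m\omega_2t_0,
\end{equation}
where $N$ is the nondegenerate bilinear form
$$
N=\tfrac12\bigl[(p-q)(p'+q')+\sigma(p+q)(p'-q')\bigr]=
\begin{cases}pp'-qq',&\sigma=1,\\ pq'-qp',&\sigma=-1.\end{cases}
$$

(b) $w_1(t)=\bar w_1(-t)$ is homoclinic to $w=1$, and the integral is taken over $\mathbb R$. Put $P(\Omega)=\int_{\mathbb R}(w_1-1)e^{i\Omega t}dt$, which is real. The same computation gives
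\begin{equation}\label{Mb}
\mathcal M(t_0)=\sum_{m\ge1}N\bigl(P(m\omega_2),P(-m\omega_2);p'_m,q'_m\bigr)\sin m\omega_2t_0 .
\end{equation}

\section{Destruction of resonant tori. Nonintegrability.}

\paragraph*{An invariant torus common to the whole family.}
Regard $\mathcal D$ as a domain in the $r$-plane. Choose $r^*\in\mathcal D$ such that $\alpha=r_2^*/(\gamma^2r_1^*)$ is Diophantine. Choose $\eta>0$ such that $sr^*\in\mathcal D$ for $|s-1|\le\eta$; in particular, $(1-\eta)r_k^*>2a_k$. The set
$$
\mathcal U=\bigl\{(\delta,\beta):\ |\delta|<\delta_0,\ -\delta^2/(1-\eta)<\beta<\delta_0^2\bigr\}
$$
is open and connected. It contains both physical parameter values and the segment $\delta=0$, $0<\beta<\delta_0^2$.

Fix a small complex neighborhood of the torus $J=r^*$ in which $\re J_k>2a_k/(1-\eta)$. There $J_k$ and $\delta^2J_k+2\beta a_k$ have positive real parts for all $(\delta,\beta)\in\mathcal U$. Hence, for small $\delta_0$, the function $K_{\delta,\beta}$ is holomorphic in this neighborhood and
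$$
K_{\delta,\beta}=K_0(J)+O(\varepsilon),\qquad K_0=-\ln J_1-\gamma^2\ln J_2,\qquad \varepsilon=|\delta|+|\beta|^{1/2}.
$$
The Hessian of $K_0$ is positive definite. The frequency vector $\varpi=\nabla K_0(r^*)$ satisfies $\varpi_1/\varpi_2=\alpha$.

We apply Kolmogorov's theorem \cite{Kol,Fej}. For small $\delta_0$ it gives an analytic canonical transformation, $O(\varepsilon)$-close to $(\vartheta,I)\mapsto(\vartheta,r^*+I)$ on a fixed complex neighborhood of $I=0$, which brings $K_{\delta,\beta}$ to the form $E+\varpi\cdot I+O(|I|^2)$. The transformation and the number $E=K_0(r^*)+O(\varepsilon)$ are analytic in $(\delta,\beta)\in\mathcal U$, because Kolmogorov's iteration converges uniformly for nearby complex parameter values as well. One further averaging step removes the dependence of the quadratic terms on $\vartheta$:
$$
K_{\delta,\beta}=E+\varpi\cdot I+\tfrac12QI\cdot I+O(|I|^3),\qquad Q=K_0''(r^*)+O(\varepsilon).
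$$

On the level $K_{\delta,\beta}=E$ take $\vartheta_2$ as time, and write $(\vartheta,I)$ for $(\vartheta_1,I_1)$. The map over the period $2\pi$ preserves area and has the form
\begin{equation}\label{map}
\Pi:\ (\vartheta,I)\mapsto\bigl(\vartheta+2\pi\alpha+\tau I+O(I^2),\ I+O(I^3)\bigr).
\end{equation}
Here $\tau=2\pi\,Qv\cdot v/\varpi_2$ with $v=(1,-\alpha)$, so $|\tau|\ge\tau_0>0$. The complex domain of $\Pi$ and all the estimates are uniform in $\mathcal U$.

\paragraph*{Resonant curves.}
Call a pair of positive integers $(n,m)$ \emph{admissible} if
\begin{equation}\label{adm}
n\ge n_0,\qquad |n\alpha-m|\le1+\alpha,\qquad \gamma^4a_1c_n\ne a_2c_m ,
\end{equation}
where $n_0$ is a large constant fixed below. There are infinitely many admissible pairs. Indeed, if $n$ is large, $c_n\ne c_{n+1}$ and $m=\lfloor n\alpha\rfloor$, then $(n,m)$ or $(n+1,m)$ is admissible.

Fix $C$ with $C\tau_0>2\pi(1+\alpha)$, and a small $c>0$. Let $\vartheta$ be real, and let $I$ be complex and within $c/n$ of the segment $[-C/n,C/n]$. By induction from \eqref{map}, for large $n$ the first $n$ iterates $(\vartheta^{(j)},I^{(j)})$ stay in the domain of $\Pi$, and
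$$
I^{(j)}=I+O(n^{-2}),\qquad \vartheta^{(n)}=\vartheta+2\pi n\alpha+n\tau I+O(n^{-1}).
$$
Cauchy's estimate gives $\partial\vartheta^{(n)}/\partial I=n\tau+O(1)$ on the segment. We can therefore choose $n_0$, \emph{independently of $(\delta,\beta)\in\mathcal U$}, so that for each admissible pair the equation
$$
\vartheta^{(n)}=\vartheta+2\pi m,\qquad |I|\le C/n,
$$
has a unique real solution $I=I_{nm}(\vartheta;\delta,\beta)$. This solution and the displacement
$$
\Delta_{nm}(\vartheta;\delta,\beta)=\bigl(I^{(n)}-I\bigr)\big|_{I=I_{nm}}
$$
are analytic on $\mathbb T\times\mathcal U$.

\begin{pro}\label{P2}
Suppose that for some $(\delta,\beta)\in\mathcal U$ the map $\Pi$ has a nonconstant analytic integral near $I=0$. Then $\Delta_{nm}(\,\cdot\,;\delta,\beta)\equiv0$ for all admissible pairs with $n$ large enough.
\end{pro}

\proof
Since $\alpha$ is irrational, the integral $\Phi$ is constant on $I=0$. Subtracting this constant, write $\Phi=\Phi_l(\vartheta)I^l+O(I^{l+1})$ with $\Phi_l\not\equiv0$. By \eqref{map}, $\Phi_l(\vartheta+2\pi\alpha)=\Phi_l(\vartheta)$, so $\Phi_l$ is a nonzero constant. Thus
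$$
\tilde I=I\bigl(\Phi/(\Phi_lI^l)\bigr)^{1/l}=I+O(I^2)
$$
is an analytic integral whose small level sets are invariant circles.

On each circle $\Pi$ preserves the smooth measure $d\vartheta/\partial_I\tilde I$, and is therefore conjugate to a rotation. The rotation angle is continuous in $\tilde I$ and equals $2\pi\alpha+\tau\tilde I+O(\tilde I^2)$. For large $n$ it takes the value $2\pi m/n$ on a circle lying in $|I|\le C/n$. This circle consists of periodic points, and by uniqueness it is the graph of $I_{nm}$.
\qed

\begin{pro}\label{P3}
For every admissible pair, $\Delta_{nm}\not\equiv0$ on $\mathbb T\times\mathcal U$.
\end{pro}

\proof
Suppose that $\Delta_{nm}\equiv0$. Then the graph of $I_{nm}$ consists of periodic points for all parameter values. Take $\delta=0$ and a small $\beta>0$, and choose one of these periodic orbits. It lies on a product of two closed orbits of \eqref{w} with
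$$
n\omega_1=m\omega_2=:\Omega,\qquad b_1^2,\ b_2^2=O(\beta).
$$
This torus is filled with the periodic solutions $(w_1(t),w_2(t+t_0))$. By the uniqueness of $I_{nm}$, those close to the chosen one also pass through the graph. They therefore continue analytically to periodic solutions for small $\delta\ne0$.

The increment of $h(w_1)$ along a closed orbit is zero. Differentiating it with respect to $\delta$ at $\delta=0$, and using \eqref{B} and $\kappa\ne0$, we get $\mathcal M(t_0)=0$ on an interval. By analyticity $\mathcal M\equiv0$.

On the other hand, by \eqref{ratio} and \eqref{Ma} the coefficient of $\sin\Omega t_0$ in $\mathcal M/T$ equals
$$
p_np'_m\bigl(1+O(\beta^2)\bigr)\quad(\sigma=1),\qquad
p_np'_m\frac{\nu_2}{\Omega}\Bigl(c_m-\frac{\gamma^4a_1}{a_2}c_n+O(\beta)\Bigr)\quad(\sigma=-1).
$$
By \eqref{adm} it is nonzero for small $\beta$, a contradiction.
\qed

\paragraph*{Proof of Theorem \ref{T1}.}
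For large $L_0$ the formula
$$
(\delta,\beta)=(s/L,\,-s/L^2),\qquad |s-1|<\eta,\quad L>L_0,
$$
parametrizes an open subset of $\mathcal U$. By \eqref{phys}, all values of $s$ describe the same system \eqref{H}, with $r=sJ$. The torus $I=0$ becomes an invariant torus $\mathcal T_s$ on which $r=sr^*+O(1/L)$, so $\mathcal T_s\subset\mathcal D\times\mathbb T^2$. Its energy
$$
K_0(r^*)-(1+\gamma^2)\ln s-2\gamma\ln L+O(1/L)
$$
is a nonconstant analytic function of $s$.

By Proposition~\ref{P3} and the connectedness of $\mathcal U$, no $\Delta_{nm}$ vanishes identically in $(\vartheta,s,L)$. Hence there are at most countably many $L$ for which some $\Delta_{nm}$ vanishes identically in $(\vartheta,s)$. Fix any other $L>L_0$. For all but countably many $s$, no $\Delta_{nm}$ vanishes identically in $\vartheta$. For these $s$, Proposition~\ref{P2} shows that an analytic integral $\Phi$ is constant on the energy level of $\mathcal T_s$ near $\mathcal T_s$.

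In the coordinates $(r_1,H,\psi)$, take a neighborhood of $\mathcal T_1$ that is a product of two intervals and $\mathbb T^2$. The energy levels in it are connected, so $\Phi$ is constant on uncountably many of them. The analytic form $d\Phi\wedge dH$ vanishes on these levels, and hence everywhere.

An integral analytic in $(L,r,\psi)$ and independent of $H,L$ would be independent of $H$ for an open set of arbitrarily large values of $L$. Together with the separation of variables at $\gamma=-1$, this gives the last assertion of the theorem.
\qed

\section{Splitting of separatrices. Chaotic motion.}

In this section $\beta=1-\delta$. The value $\delta=0$ is the separable case. By \eqref{phys}, the values $\delta>1$ are physical, with
\begin{equation}\label{Ld}
L=\delta/(\delta-1)\to\infty\quad\text{as}\quad\delta\to1+0.
\end{equation}
We follow one hyperbolic periodic orbit from $\delta=0$ to just beyond $\delta=1$.

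\paragraph*{A separatrix loop for the weaker vortex.}
Dropping the term $-\gamma^2\ln J_2$ from \eqref{K} and setting $J_2=0$, we get a Hamiltonian with one degree of freedom:
$$
F(J,\psi)=-\ln J-2\gamma\ln\zeta+2|\gamma|\frac R\zeta\cos\psi,\qquad \zeta=1-\kappa\delta J>0 .
$$
Here the index $1$ is omitted.

\begin{pro}\label{P4}
Let either $\gamma\ge-26$ and $0\le\delta\le1$, or $\gamma<-26$ and $\delta=1$. Then $F$ has a unique critical point $(J_*,0)$ on $\psi=0$, and this point is a nondegenerate saddle. It has a homoclinic loop $J=J(\psi)<J_*$, $0<\psi<2\pi$, which crosses $\psi=\pi$ transversally.
\end{pro}

\proof
We have $J\,\partial_JF(J,0)=-1+2|\gamma|g(J)$, where
$$
g=\frac{JR'+\sigma\kappa\delta J}{\zeta}+\frac{\kappa\delta JR}{\zeta^2}.
$$
We claim that $(JR')'+\sigma\kappa\delta>0$. For $\delta=0$ this is clear. For $\delta=1$ we have $(JR')'=1$, while $\kappa<1$ if $\sigma=-1$. For $0<\delta<1$ put $x=1+\delta^2J/(\beta a_1)>1$. Then
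$$
(JR')'=\delta\,\frac{x^2+x-1}{\sqrt{(x+1)^3(x-1)}}\ge\frac{5\delta}{\sqrt{27}},
$$
because
$$
27(x^2+x-1)^2-25(x+1)^3(x-1)=(x-2)^2(2x^2+12x+13).
$$
If $\sigma=-1$ and $\gamma\ge-26$, then $\kappa\le25/26<5/\sqrt{27}$. The claim follows.

Hence $g'>0$. Also $g(+0)=0$, and $g\to+\infty$ at the right end of the range of $J$. So $\partial_JF(J,0)$ has a unique zero $J_*$. At $(J_*,0)$ we have $F_{JJ}>0$, $F_{J\psi}=0$ and $F_{\psi\psi}<0$.

Since $(R/\zeta)'>0$, we have $\partial_JF(J,\psi)<0$ for $0<J\le J_*$, except at the saddle. Moreover, $F\to+\infty$ as $J\to0$, and $F(J_*,\psi)<F(J_*,0)$ for $0<\psi<2\pi$. The equation $F=F(J_*,0)$ thus defines the required loop.
\qed

\paragraph*{The splitting function.}
Fix $S_1,S_2$, and let $\mathcal C$ be a compact path in the $(\delta,\gamma)$-plane on which Proposition~\ref{P4} applies. The saddle and the loop vary continuously along $\mathcal C$.

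Consider the level $K_{\delta,1-\delta}=-\gamma^2\ln\mu$ with small $\mu>0$, and put $J_2=\mu G$. For $0\le\delta\le1$,
$$
R_2=\sqrt{\delta^2\mu^2+2\beta a_2\mu}\ \sqrt{\chi G^2+(1-\chi)G}
$$
with a constant $\chi\in[0,1]$. So $R_2$ and its derivatives in $G$ are $O(\sqrt\mu)$ on compact subsets of $G>0$, uniformly on $\mathcal C$. Near the loop the energy equation becomes $\gamma^2\ln G=F+O(\sqrt\mu)$. Its solution is
$$
G(J_1,\psi_1,\psi_2)=e^{F(J_1,\psi_1)/\gamma^2}+O(\sqrt\mu),
$$
where the estimate holds in the $C^3$ norm. With $-\mu\psi_2$ as time, $G$ is the Hamiltonian of the motion of $(\psi_1,J_1)$.

This is a time-periodic perturbation of an autonomous system with the saddle and loop of Proposition~\ref{P4}. The perturbation of the vector field is $O(\sqrt\mu)$ in the $C^2$ norm with respect to $(\psi_1,J_1)$, uniformly in time. The contraction argument for the persistence of a saddle and its invariant manifolds \cite[Ch.~IV]{Hale} needs only such a bound; it involves neither the period nor time derivatives.

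Hence there is $\mu_0>0$ such that the following holds for $\mu<\mu_0$, everywhere on $\mathcal C$. There is a unique periodic orbit near the saddle, and it is hyperbolic. Its unstable and stable manifolds follow the loop and first meet the section $\psi_1=\pi$, transversally, along curves $J_1=Y^u(\psi_2)$ and $J_1=Y^s(\psi_2)$. Put
$$
\Delta(\psi_2;\delta,\gamma)=Y^u(\psi_2)-Y^s(\psi_2).
$$

Now fix $\mu$. Along these pieces of the manifolds, $J_k$, $R_k$ and $\zeta$ are bounded away from zero. So the system is analytic in the phase variables and the parameters, including at $\delta=0$ and $\delta=1$. A hyperbolic periodic orbit of an analytic family, and compact pieces of its invariant manifolds, depend analytically on the parameters. Therefore \emph{$\Delta$ is analytic for $\psi_2\in\mathbb T$ and $(\delta,\gamma)$ in a connected open neighborhood of $\mathcal C$.}

The reversing symmetry $(\psi_1,\psi_2,t)\mapsto(-\psi_1,-\psi_2,-t)$ gives $Y^s(\psi_2)=Y^u(-\psi_2)$. Thus $\Delta$ is odd in $\psi_2$.

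\begin{pro}\label{P5}
Fix $\gamma$ with $(0,\gamma)\in\mathcal C$. There are arbitrarily small $\mu$ for which $\Delta$ does not vanish identically in $(\psi_2,\delta)$ near $\delta=0$.
\end{pro}

\proof
At $\delta=0$ the periodic orbit is given by $w_1=1$, with $w_2$ on a small closed orbit of \eqref{w} for which $b^2={\rm const}\cdot\mu$. Since $dh$ vanishes at the saddle, Melnikov's formula applies with an absolutely convergent integral. By \eqref{B}, the values of $h(w_1)$ at $Y^u$ and $Y^s$ differ by
$$
-4\kappa\gamma^2\delta\,\mathcal M(t_0)+O(\delta^2),
$$
where $\mathcal M$ is given by \eqref{Mb} and $\psi_2=\arg w_2(t_0)$. It suffices to exclude the possibility that $\mathcal M\equiv0$ for all small $b$.

Suppose this is the case. For large $\Omega$, choose one orbit with $\omega_2=\Omega$ and another with $2\omega_2=\Omega$. By \eqref{Mb}, the vector $(P(\Omega),P(-\Omega))$ is $N$-orthogonal to the vector $(p'_1,q'_1)$ of the first orbit and to the vector $(p'_2,q'_2)$ of the second. By Proposition~\ref{P1} these two vectors have slopes
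$$
\frac{\nu_2}{\Omega}\Bigl(\frac14+O(\Omega^{-1})\Bigr)\qquad\text{and}\qquad
\frac{\nu_2}{\Omega}\Bigl(\frac29+O(\Omega^{-1})\Bigr),
$$
so they are linearly independent. Hence $P(\Omega)=0$ for all large $\Omega$. But $w_1-1$ decays exponentially, so $P$ is analytic on $\mathbb R$. Then $P\equiv0$ and $w_1\equiv1$, a contradiction.
\qed

\paragraph*{Proof of Theorem \ref{T2}.}
Let first $\gamma\ge-26$. Take $\mathcal C=[0,1]\times\{\gamma\}$ and a value $\mu<\mu_0$ given by Proposition~\ref{P5}. By analyticity, the values of $\delta$ for which $\Delta\equiv0$ in $\psi_2$ cannot accumulate at $\delta=1$. By \eqref{Ld}, $\Delta\not\equiv0$ for every sufficiently large $L$.

Next, for any $\gamma_0<-26$ take
$$
\mathcal C=\bigl([0,1]\times\{-26\}\bigr)\cup\bigl(\{1\}\times[\gamma_0,-26]\bigr),
$$
and choose $\mu$ in the same way. Then $\Delta$ does not vanish identically on a thin rectangle around the second segment. So only finitely many $\gamma\in[\gamma_0,-26]$ can have $\Delta\equiv0$ in $(\psi_2,\delta)$. For each of the other $\gamma$, again $\Delta\not\equiv0$ for every sufficiently large $L$. Since $\gamma_0$ is arbitrary, the values of $\gamma$ not covered by this argument form a set $\mathcal E$ as in the theorem.

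A nonzero odd analytic function has a zero of finite odd order $l$ at the origin. The separatrices of the Poincar\'e map therefore cross with intersection multiplicity $l$. Such a crossing is known to produce transversal intersections (cf.\ \cite{CR,BW}); we include the short argument.

By Moser's theorem \cite{Mo56}, near the hyperbolic fixed point the map (or its square) takes, in analytic coordinates, the form
$$
(u,v)\mapsto\bigl(\Lambda(j)u,\ v/\Lambda(j)\bigr),\qquad j=uv,\quad\Lambda(0)>1 .
$$
Iterating the homoclinic point, we obtain an arc of the unstable separatrix through $(0,v_0)$ and an arc of the stable separatrix through $(u_0,0)$. We may assume $u_0,v_0>0$. Since $l$ is odd, both arcs enter the quadrant $u,v>0$. There they are given by $v=V(j^{1/l})$ and $u=U(j^{1/l})$ respectively, with $U,V$ analytic and positive at zero.

The $n$-th image of the first arc is $u=j\Lambda^n(j)/V$. It meets the second arc where
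$$
\ln j+n\ln\Lambda(j)-\ln(UV)=0 .
$$
For large $n$, the left-hand side passes from $-\infty$ to a positive value on $0<j\le n^{-2}$. Its derivative with respect to $\ln j$ is $1+O(nj)+O(j^{1/l})>0$. So the equation has a simple root, which is a transversal homoclinic point.
\qed

{\sc Remark.} On the orbits of Theorem~\ref{T2} the variable $r_1$ is of order $L$, so the length of the weaker vortex is comparable with the distance between the centers. That theorem describes the model \eqref{model} outside the well-separated regime of Theorem~\ref{T1}. We do not know whether the exceptional sets in the two theorems are empty. Neither of them affects the criterion $\Gamma_1+\Gamma_2=0$.

\end{document}
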